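# Power Counting to All Orders: A Factorial Bound for Effective Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power-counting formula of effective field theory says how a Feynman graph depends on the scales of a problem, but leaves its numerical coefficient undetermined. We bound this coefficient at all orders, for massless bosons in four Euclidean dimensions with arbitrary interactions of dimension four or more. After minimal subtraction in analytic regularization and an average over external momenta, it is at most $K^w(V!)^6$ times explicit logarithms. Here $V$ is the number of vertices, $w$ is the sum of their dimensions and $K$ is universal. Explicit graphs show that the exponent 6 cannot be lowered below 1/2. The complete low-energy expansion is consequently bounded by a fixed power of the factorial of its order.

## 1 Introduction

A small parameter is only half of an error estimate. The other half is some control over the numbers which multiply its powers. In an effective theory this control is hard to come by, because each new order brings new interactions, more derivatives and more deeply nested divergences.

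The first half is supplied by the central formula of Burgess's review [1]. Suppose the lagrangian has overall size $f^4$, with fields measured in units of $v$ and derivatives in units of $M$. A connected graph with $E$ external lines, $L$ loops and momenta of size $q$ is then estimated by

$$
A_{\rm est}=\frac{f^4}{v^E}\left(\frac{Mq}{4\pi f^2}\right)^{2L}\left(\frac qM\right)^{2+D},\qquad D=\sum_\alpha(k_\alpha-2), \tag{1}
$$

where $k_\alpha$ counts the derivatives at vertex $\alpha$. This kind of estimate goes back to Weinberg [2] and to Manohar and Georgi [3], and has since been widely generalized [4]. It rests on dimensional analysis, so it fixes exponents only.

The coefficient is known to be finite at every order [5–7]. Its growth is well understood in massive and massless $\phi^4$ theory [8]. Feldman, Magnen, Rivasseau and Sénéor [9] gave a fine bound for $\phi^4$-like models, together with a cruder one of wider scope. Hollands and Kopper [10] allow a fixed number of insertions of arbitrarily high dimension, and their work has been extended to massless fields [11]. Their constants, however, are exponentials of the operator dimension times a cubic polynomial in $E$ and $L$. We know of no earlier factorial bound for minimally subtracted massless graphs with arbitrarily many nonrenormalizable vertices.

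Such a bound is proved here. It turns eq. (1) into an inequality which is uniform in the numbers of loops, legs and derivatives. Eq. (21) states it for a single graph, and eq. (22) for the sum over graphs.

The difficulty is that a graph with $V$ vertices of total dimension $w$ can need about $V$ nested subtractions, each of order comparable with $w$. An argument which loses a constant factor per derivative at each subtraction gives only $e^{O(wV)}$. We avoid this loss by combining two existing ideas: the hard-core renormalization group [12], and the growing and merging balls used by Sandier and by Jerrard for Ginzburg–Landau vortices [13]. If the radius of a cluster is made proportional to its total dimension, every Taylor re-expansion has norm at most one.

### 1.1 A toy model

It helps to see first that a factorial is unavoidable. The mechanism is the familiar chain of bubbles [14].

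Take the vertex $\phi^2\Box\phi$. Join the undifferentiated fields of two vertices to form a bubble, and string $n$ bubbles together using $n+1$ propagators. After subtraction this chain equals $(k^2)^{n-1}[-y(k)/16\pi^2]^n$. Here $y(k)=\log(k^2/\bar\mu^2)$, and $\bar\mu$ is a fixed multiple of the renormalization scale $\mu$.

Now connect two further vertices, whose $\Box\phi$ legs are external, by one chain of $n$ bubbles and one chain of two. Take $n$ even. This graph has $V=2n+6$ and $L=n+3$. Its value has the form $(p^2)^{L+1}(16\pi^2)^{-L}\,\mathcal P(y)$ with $y=y(p)$, so $\mathcal P$ is the coefficient which eq. (1) omits.

The last integration uses the standard one-loop formula, which by the reflection identity for $\Gamma$ reads

$$
\int\!\frac{d^4k}{(2\pi)^4}(k^2)^{n+s-1}\big((p-k)^2\big)^{1+r}=-\frac{(p^2)^{n+2+s+r}}{16\pi^2}\,\frac{Q(s,r)}{\pi\cot\pi s+\pi\cot\pi r},
$$

$$
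Q=\frac{\Gamma(n+s)\,\Gamma(n+1+s)\,\Gamma(2+r)\,\Gamma(3+r)}{\Gamma(n+3+s+r)\,\Gamma(n+4+s+r)} .
$$

With the regulator of Section 2, each subtracted bubble acts as a difference quotient in $s$ or $r$. Differentiating in $y$ removes the overall counterterm. It also supplies a factor $s+r$, which makes the expression analytic at $s=r=0$, so the difference quotients tend to derivatives. With $H=(s+r)\,Q\,e^{(s+r)y}$ this gives

$$
\mathcal P'(y)=\partial_s^n\Big[2\pi\cot(\pi s)\,H(s,0)-2\,\partial_rH(s,0)\Big]_{s=0}.
$$

Evaluate this by Cauchy's formula and push the contour out to $|s|=3/2$, where the bracket is bounded uniformly in large $n$. The poles at $s=\pm1$ then dominate. Since $Q(\pm1,0)\sim2n^{-6}$,

$$
\mathcal P'(y)=-\frac{8\,n!}{n^6}\,\big[\cosh y+o(1)\big], \tag{2}
$$

uniformly for bounded $y$.

Positive averages of $\mathcal P$ over two fixed, separated shells of momenta therefore differ by at least a constant times $n!/n^6$. One of them exceeds $c^V(V!)^{1/2}$ in modulus, for some $c>0$. Expanding each $\Box$ in components costs only $4^V$, so the same is true of some graph with monomial vertices.

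## 2 General formulation

### 2.1 The renormalized amplitude

#### 2.1.1 Graphs and clusters:

Let $G$ be a connected graph with vertex set $\mathcal V$, having $V$ vertices, $I$ internal lines and $E\ge1$ amputated external lines. Lines from a vertex to itself are scaleless and are dropped.

Vertex $\alpha$ is a monomial in $i_\alpha\ge2$ fields, the $h$-th of which carries $k_h$ coordinate derivatives. We normalize it with the coefficient $k_\alpha!/\prod_hk_h!\ge1$, where $k_\alpha=\sum_hk_h$. The only restriction is on its dimension:

$$
w_\alpha\equiv i_\alpha+k_\alpha\ge4,\qquad w\equiv\sum_\alpha w_\alpha .
$$

Internal lines are regularized analytically [5,6]:

$$
C_\varepsilon(x)=\frac{(\mu|x|)^\varepsilon}{4\pi^2x^2}.
$$

Like dimensional regularization, this produces no powers of a cutoff, which is the property on which eq. (1) relies.

Each external line carries a Schwartz wave packet $\psi_e$ whose Fourier transform is supported in $|p|\le\kappa\equiv q/E$. We normalize by $\|\psi_e\|_\infty\le1$ and $\kappa^4\|\psi_e\|_1\le1$. Thus $q$ bounds the sum of the sizes of the external momenta.

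To control large distances, multiply every vertex by $g(x/\ell)$, with $\ell\ge V/q$. Here $g$ is a Schwartz function, fixed once and for all, with $g(0)=1$ and Fourier support in the unit ball. We regard $g$ as carried by an auxiliary leg without derivatives, which is not counted in $i_\alpha$. The limit $\ell\to\infty$ is taken at the end.

A *cluster* $S$ is a set of vertices which is connected by the $I_S$ lines having both ends in $S$. Its *legs* are its external legs, its auxiliary legs, and the ends of the $n_S$ internal lines which leave it. Its weight and degree of divergence are

$$
w_S=\sum_{\alpha\in S}w_\alpha,\qquad \omega_S=\sum_{\alpha\in S}k_\alpha+2I_S-4(|S|-1).
$$

A *partition* $P$ always means a partition into clusters, called its blocks. We write $I_P$ for the number of lines joining different blocks.

#### 2.1.2 Minimal subtraction:

An *interaction* for $S$ is a linear functional on functions $\Psi$ of one position $z_h$ for each leg. For a single vertex, $Z_\alpha(x)$ is the interaction which applies the derivatives of the vertex and then sets every $z_h=x$.

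Given interactions $\Phi_T$ for the blocks of a partition of $S$, we define an interaction $\langle\prod_T\Phi_T\rangle$ for $S$. It multiplies $\Psi$ by $C_\varepsilon(z_h-z_{h'})$ for each line between blocks, and then applies $\bigotimes_T\Phi_T$. The subtracted amplitude is

$$
R_S(\varepsilon)=\sum_P\int\prod_{T\in P}d^4x_T\,\Big\langle\prod_TZ_T(x_T)\Big\rangle, \tag{3}
$$

evaluated on a product of band-limited Schwartz functions. The integrals converge for large $\mathrm{Re}\,\varepsilon$ and are continued from there.

For $|S|\ge2$ the counterterm $Z_S$ is a local interaction with $\omega_S$ derivatives, whose coefficients are polynomials in $1/\varepsilon$ without constant term. Minimal subtraction fixes it, up to a total derivative, by requiring $R_S$ to be regular at $\varepsilon=0$. Both the continuation and the counterterms are constructed below.

The quantity to be bounded is

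$$
\bar A_G=\kappa^4R_{\mathcal V}(0).
$$

The factor $\kappa^4$ removes the volume of the packets. In infinite volume $\bar A_G$ is thus the reduced amplitude averaged over external momenta. Some averaging is necessary, since massless graphs are singular at exceptional momenta.

### 2.2 A Wilson action for clusters

#### 2.2.1 Growing balls:

Start with a partition $P$ of $S$ and a position $x_T$ for each block. At scale $a$, picture $T$ as a ball of radius $w_Ta$. Call two blocks *adjacent* if a line joins them. Their balls touch when $a$ equals

$$
\tau_{TT'}=\frac{|x_T-x_{T'}|}{w_T+w_{T'}} .
$$

Let $\tau_P$ be the least such value over adjacent pairs, with $\tau_P=\infty$ for a single block.

The *run* is the following procedure. Merge the adjacent pair with least $\tau$, breaking ties by a fixed ordering of all pairs of subsets. Place the union at the centre of mass, using masses $w_T$, and repeat until only $S$ remains. Let $\sigma_P$ be the largest $\tau$ used, or zero if there are no mergers. To *stop the run at $a$* is to halt just before the first merger with $\tau\ge a$.

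If $T$ merges with $T'$ at $\tau\le a$, the new centre lies within $w_{T'}a$ of $x_T$. So whenever $T$ is absorbed into $T^*$ by such mergers,

$$
|x_T-x_{T^*}|\le(w_{T^*}-w_T)\,a . \tag{4}
$$

The old ball lies inside the new one. This has the following consequence.

*The run stopped at $a$ ends at a partition $P'$ if and only if (i) for each block of $P'$, the run on its constituents alone has $\sigma<a$, and (ii) $\tau_{P'}\ge a$.*

The conditions are necessary because a pair which is least overall is also least within its own block of $P'$. Conversely, suppose they hold. By eq. (4) and (ii), adjacent pieces arising in the separate runs of different blocks of $P'$ have $\tau\ge a$. By (i), any unfinished block contains a pair with $\tau<a$. The full run therefore interleaves the separate runs, completes them all, and then stops.

#### 2.2.2 The flow equation:

Define the effective interaction at scale $a$ by collecting the configurations which have merged by then:

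$$
\Phi_S^a(x)=\sum_P\int dX_P\,[\sigma_P<a]\,\Big\langle\prod_TZ_T(x_T)\Big\rangle .
$$

Here $dX_P=\delta^4(x-x_S)\prod_Td^4x_T$, with $x_S$ the centre of mass, and square brackets denote an indicator function. Stopping the run at $a$ in eq. (3) gives, for every $a>0$,

$$
R_S=\sum_P\int\prod_Td^4x_T\,[\tau_P\ge a]\,\Big\langle\prod_T\Phi_T^a(x_T)\Big\rangle . \tag{5}
$$

Next, stop each run in the definition of $\Phi_S^a$ at its own value of $\sigma$. Apart from the term $Z_S$ and a null set, this leaves a partition with at least two blocks for which $\tau$ and $\sigma$ both equal that value. The same factorization gives

$$
\Phi_S^a(x)=Z_S(x)+\sum_{|P|\ge2}\int dX_P\,[\sigma_P=\tau_P<a]\,\Big\langle\prod_T\Phi_T^{\tau_P}(x_T)\Big\rangle . \tag{6}
$$

The condition $\sigma_P=\tau_P$ is scale invariant. Writing $b=\tau_P$ and $x_T=x+b\,\xi_T$, we therefore have

$$
dX_P\,[\sigma_P=\tau_P]=b^{4(|P|-1)}\,\frac{db}b\,d\nu_P(\xi).
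$$

By eq. (4), every block lies within $2wb$ of any chosen one. A ball of this radius has volume $\Omega b^4$, with $\Omega=8\pi^2w^4$. Integrating over $b\le1$ then bounds the total mass of $\nu_P$:

$$
|\nu_P|\le4(|P|-1)\,\Omega^{|P|-1}\le(4\Omega)^{|P|-1}. \tag{7}
$$

#### 2.2.3 The size of an interaction:

Assign to each leg a ball with centre $x_h$ and radius $r_h$, and set

$$
\|\Psi\|=\sum_{\{m_h\}}\prod_h\frac{r_h^{m_h}}{m_h!}\;|\nabla^m\Psi| .
$$

Here $|\nabla^m\Psi|$ is the largest modulus, at the centres, of a derivative of order $m_h$ in each $z_h$ along arbitrary real unit vectors. Interactions are given the dual norm. We need four properties.

(a) The norm is submultiplicative, by Leibniz's rule.

(b) It does not increase when each ball is replaced by one inside it. Indeed, re-expanding about a point at distance $\delta$ replaces $r^m$ by at most $(r+\delta)^m$.

(c) The norm of a tensor product of interactions is at most the product of their norms, as is seen by applying them one at a time.

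(d) Multiplying the part of total Taylor degree $d$ by a number $c_d$ has norm at most $\sup_d|c_d|$.

We write $\|\Phi\|_a$ for the norm of an interaction for $S$ located at $x$, when every leg has centre $x$ and radius $(w_S-\frac12)a$. By eq. (4), these smaller balls are also nested. So if $\sigma_P=\tau_P=b$,

$$
\Big\|\Big\langle\prod_T\Phi_T(x_T)\Big\rangle\Big\|_b\le\prod_T\|\Phi_T\|_b\prod_{\rm lines}\|C_\varepsilon\| . \tag{8}
$$

No factor here depends on the number of derivatives.

It remains to estimate a line. For a unit vector $u$ at angle $\vartheta$ to $x$,

$$
|x+tu|^2=(|x|+te^{i\vartheta})(|x|+te^{-i\vartheta}).
$$

The Taylor coefficients of $|x+tu|^{\varepsilon-2}$ in $t$ are therefore dominated by those of $|x|^{\mathrm{Re}\,\varepsilon-2}(1-t/|x|)^{-|2-\varepsilon|}$. Mixed directions obey the same bound by Banach's theorem [15]: a symmetric multilinear form on a real Euclidean space attains its norm on the diagonal. (For a complex-valued form, apply this to its real part after multiplication by a phase.)

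Suppose the two ends lie in balls whose centres are a distance $|x|$ apart, with a gap $\gamma>0$ between them. Summing the series gives

$$
\|C_\varepsilon\|\le\frac{(\mu\gamma)^{\mathrm{Re}\,\varepsilon}}{4\pi^2\gamma^2}\left(\frac{|x|}\gamma\right)^{|2-\varepsilon|-2+\mathrm{Re}\,\varepsilon}.
$$

Adjacent blocks with $\tau\ge b$ have $\gamma\ge b$ and $|x|/\gamma\le w$. For $|\varepsilon|\le1/w$ the last exponent is at most $1/w$, and so

$$
\|C_\varepsilon\|\le\tfrac12\,(\mu b)^{\mathrm{Re}\,\varepsilon}\,b^{-2}. \tag{9}
$$

For general $\varepsilon$, the line is an entire function of $\varepsilon$ in this norm, and grows at most polynomially with $|x|$.

#### 2.2.4 Solving the flow:

We show by induction on $|S|$ that $\Phi_S^a$ is regular at $\varepsilon=0$ and has the form

$$
\Phi_S^a(x)\Psi=a^{-\omega_S}\sum_{j=0}^{I_S}(\mu a)^{j\varepsilon}\,\chi_{S,j}\big[\Psi(x+a\,\cdot)\big]. \tag{10}
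$$

The $\chi_{S,j}$ are independent of $a$ and $\mu$, and are meromorphic in $\varepsilon$ in the norm $\|\cdot\|_{a=1}$. For one vertex this holds with $\chi_{\alpha,0}=Z_\alpha$.

For large $\mathrm{Re}\,\varepsilon$, eq. (4) shows that each $\Phi_T^b$ is a distribution supported strictly inside its ball. Its action on lines and packets is therefore given by their Taylor series. Insert eq. (10) for the blocks into eq. (6), and use $\omega_S=\sum_T\omega_T+2I_P-4(|P|-1)$. The integrand of $db/b$ then has the form (10) at scale $b$, with coefficients

$$
\zeta_{S,j}=\sum_{|P|\ge2}\;\sum_{I_P+\sum j_T=j}\int d\nu_P\,\Big\langle\prod_T\chi_{T,j_T}(\xi_T)\Big\rangle_{\mu=1}. \tag{11}
$$

Only $j\ge1$ occurs, because $S$ is connected. In Taylor degree $d$, the integral over $0<b<a$ gives

$$
\chi_{S,j}=\frac{\zeta_{S,j}}{d-\omega_S+j\varepsilon}\qquad(j\ge1), \tag{12}
$$

which continues meromorphically by property (d). We choose $\chi_{S,0}=Z_S$ to be minus the pole part, at $\varepsilon=0$, of the degree-$\omega_S$ part of $\sum_{j\ge1}\chi_{S,j}$.

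By induction $a\,\partial_a\Phi_S^a$ is regular, so the pole part of $\Phi_S^a$ is independent of $a$. In degree $d$ this pole part is $a^{d-\omega_S}$ times a polynomial in $\log\mu a$, so it vanishes for $d\ne\omega_S$. For $d=\omega_S$ it vanishes at $a=1/\mu$, by the choice of $Z_S$. This completes the induction.

The norm of a band-limited Schwartz function, on a ball of fixed radius, decays rapidly with the position of the ball. Eq. (5) therefore continues $R_S$ meromorphically and shows it to be regular at zero. So the $Z_S$ are the counterterms of minimal subtraction, and $\bar A_G$ does not depend on the ball construction.

## 3 Power counting

### 3.1 The lagrangians covered

Following [1], take $\theta=\phi/v$, with any number of components, and

$$
\mathcal L=f^4\left[\frac{(\partial\theta)^2}{2M^2}+\sum_{\mathcal O}\frac{c_{\mathcal O}}{M^{k}}\,\mathcal O(\theta)\right].
$$

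The sum runs over the monomials of Section 2.1.1, with $i$ fields and $k$ derivatives. When summing graphs we assume that, for some $c>0$ and $\eta\ge0$,

$$
\sum_{\mathcal O\text{ of type }(i,k)}|c_{\mathcal O}|\le c^{\,i+k}\,[(i+k-4)!]^\eta . \tag{13}
$$

Exponentially bounded couplings correspond to $\eta=0$.

A graph carries the scale factor $v^{-E}f^{4(V-I)}M^{2I-\sum k_\alpha}q^{\omega_{\mathcal V}}$. Since $L=I-V+1$, this equals $(4\pi)^{2L}A_{\rm est}$. We may therefore set $f=M=v=q=1$ until the end, and take the couplings of a single graph to be one.

### 3.2 Bounding the coefficient

#### 3.2.1 Counting hierarchies:

Define $h_1=h'_1=1$ and, summing over all set partitions of $n\ge2$ objects,

$$
h_n=\sum_{|P|\ge2}\prod_Th_{|T|},\qquad h'_n=h_n+\sum_{|P|\ge2}\prod_Th'_{|T|}.
$$

The series $h(x)=\sum h_nx^n/n!$ obeys $h=x+e^h-1-h$, and the corresponding series for $h'_n$ is $h(h(x))$. Iterating from $h=0$ gives $h(\frac14)\le\frac13$ and $h(\frac13)\le\frac12$, because

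$$
\tfrac14+e^{1/3}-\tfrac43<\tfrac13,\qquad \tfrac13+e^{1/2}-\tfrac32<\tfrac12 .
$$

Hence $h'_n\le\frac12\,4^n\,n!$.

#### 3.2.2 Short distances:

Put

$$
\frac1\rho=2w+|\log\mu|,\qquad B=\frac{16\,\Omega}\rho .
$$

Measure a Laurent series $\sum_m\chi_m\varepsilon^m$ by $\sum_m\rho^m\|\chi_m\|_{a=1}$. Let $\beta_S$ be the sum over $j$ of the sizes of the $\chi_{S,j}$ in this sense. The ingredients of eqs. (11) and (12) are bounded as follows.

- A vertex has $\beta_\alpha\le k_\alpha!/(w_\alpha-\frac12)^{k_\alpha}\le1$.
- A line has size at most one, by eq. (9) and Cauchy's estimate on $|\varepsilon|=1/w\ge2\rho$.
- Since $j\rho\le\frac14$, division by $d-\omega_S+j\varepsilon$ costs at most $(j\rho)^{-1}+(1-j\rho)^{-1}\le2/\rho$.
- Including the counterterm at most doubles the total.

With eqs. (7) and (8), these give $\beta_S\le\sum_{|P|\ge2}B^{|P|-1}\prod_T\beta_T$. Therefore

$$
\beta_S\le h_{|S|}\,B^{|S|-1}. \tag{14}
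$$

#### 3.2.3 Long distances:

Taylor expansion of a packet is inefficient on balls much larger than its wavelength. At such scales we insert the packets first and estimate afterwards.

Fix $|\varepsilon|=\rho$. Call a cluster *external* if it has an external leg, and *internal* otherwise. Set $a_S=1$ for external clusters and $a_S=a_*\equiv\ell/V\ge1$ for internal ones.

Let $\hat\Phi_S^a(x)$ be $\Phi_S^a(x)$ with $\psi_e$ and $g$ inserted on its external and auxiliary legs. For $a\ge1$ define

$$
u_S(a,x)=a^{\delta_S}\,\lambda(a)^{n_S}\,\|\hat\Phi_S^a(x)\|_a,\qquad\lambda(a)^2=e\,a^{\rho-2},
$$

where

$$
\delta_S=\begin{cases}-\rho w_S&S\text{ internal},\\ \tfrac12-\rho w_S&S\text{ external},\ S\ne\mathcal V,\\0&S=\mathcal V.\end{cases}
$$

These weights have three properties. First, by eq. (9), a line between blocks with $\tau\ge a$ has norm at most $\lambda(a)^2$. Second, $a^{\delta_S}\lambda^{n_S}$ never increases with $a$, since $n_S\ge1$ unless $S=\mathcal V$. Third, $\delta_S\le\sum_T\delta_T$ for every partition of $S$, since $\rho w\le\frac12$.

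Subtract eq. (6) at scale $a_S$ from eq. (6) at scale $a$. Dual norms decrease as the radius grows, and $\sum_Tn_T=n_S+2I_P$. Eq. (8) therefore gives

$$
u_S(a,x)\le u_S(a_S,x)+\sum_{|P|\ge2}\int dX_P\,[a_S\le\sigma_P=\tau_P<a]\prod_Tu_T(\tau_P,x_T). \tag{15}
$$

To bound the starting values we use Bernstein's inequality [16]: $\|\partial_\mu\psi\|_p\le\kappa\|\psi\|_p$ for $1\le p\le\infty$, if $\psi$ has Fourier support in a ball of radius $\kappa$ about the origin. There are $4^m$ strings of $m$ coordinate derivatives. So the norm of $\psi$ on a ball of radius $r$ about $x$ has supremum over $x$ at most $e^{4\kappa r}\|\psi\|_\infty$, and integral over $x$ at most $e^{4\kappa r}\|\psi\|_1$.

With $E_\alpha$ the number of external legs at $\alpha$, and $K_g=\max(\|g\|_\infty,\|g\|_1)$, define

$$
\Gamma_S=\prod_{\alpha\in S}K_g\exp\left(\frac{w_\alpha}2+\frac{4w}V+\frac{4wE_\alpha}E\right),\qquad\Gamma_{\mathcal V}=K_g^Ve^{17w/2}.
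$$

For $a\ge1$, eq. (10) and $2I_S+n_S\le w_S$ give

$$
\lambda(a)^{n_S}\|\Phi_S^a\|_a\le\beta_S\,(e\,a^\rho)^{w_S/2}\,a^{-\omega_S-n_S}.
$$

For an internal cluster, $\omega_S+n_S=4+\sum_{\alpha\in S}(w_\alpha-4)\ge4$. This is where the restriction on dimensions is needed. Since also $w_S\ge4$,

$$
u_S(a,x)\le\beta_S\Gamma_S\,a^{-4-2\rho}\qquad(S\text{ internal},\ 1\le a\le a_*). \tag{16}
$$

For the integral over $x$, use the $L^1$ bound on one packet if $S$ is external, and on one factor of $g$ if it is internal. The associated volume is $E^4$ or $\ell^4$ respectively, and is at most $(wa_S)^4$. So for every cluster

$$
\int d^4x\,u_S(a_S,x)\le w^4\beta_S\Gamma_S\,a_S^{-2\rho}. \tag{17}
$$

Now let $X_S=\int d^4x\,\sup_{a\ge a_S}u_S(a,x)$. Take the supremum in eq. (15) and integrate over $x$. There are two kinds of contribution.

If $\tau_P\ge a_T$ for every block, the contribution is at most $\prod_TX_T$.

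Otherwise $1\le\tau_P<a_*$, and $P$ has $m\ge1$ internal blocks and at least one external block. Replace each external $u_T$ by its supremum, and use eq. (16) for the others. At fixed external positions, the internal positions with $\sigma_P=\tau_P\le b$ occupy a volume of at most $(\Omega b^4)^m$. The integral of $\tau_P^{-(4+2\rho)m}$ over internal positions is then at most

$$
(4+2\rho)\,m\int_1^\infty\frac{db}b\,b^{-(4+2\rho)m}(\Omega b^4)^m=\Omega^m\left(1+\frac2\rho\right)\le\left(\frac B2\right)^m. \tag{18}
$$

Both contributions occur in the expansion of $\prod_TU_T$, where $U_T=X_T+\frac12B\beta_T\Gamma_T$. Since $w^4\le B/2$, we find $U_S\le B\beta_S\Gamma_S+\sum_{|P|\ge2}\prod_TU_T$. With eq. (14) this gives

$$
X_S\le U_S\le h'_{|S|}\,B^{|S|}\,\Gamma_S . \tag{19}
$$

Finally, eq. (5) at $a=a_*$ gives

$$
|R_{\mathcal V}(\varepsilon)|\le\sum_P\prod_TX_T\le2h'_VB^V\Gamma_{\mathcal V}\le V!\,(4B)^V\,\Gamma_{\mathcal V}. \tag{20}
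$$

By eq. (12), nonzero poles have modulus at least $1/I>\rho$. So $R_{\mathcal V}$ is holomorphic for $|\varepsilon|\le\rho$, and the maximum principle extends eq. (20) to $\varepsilon=0$.

#### 3.2.4 Infinite volume:

Eq. (20) is independent of $\ell$, and the limit $\ell\to\infty$ also exists. For external clusters and $a\le a_*$, iterating eq. (15) with eqs. (16) and (18) bounds $u_S(a,x)$ by an integrable function of $x$ which does not depend on $\ell$.

Consider the terms of eq. (5) at $a=a_*$ which have several blocks. Those with an internal block vanish as $\ell\to\infty$, by eq. (17). The others vanish because they are tails of a convergent integral. The single-block term converges by dominated convergence in eq. (6), integrated from scale 1, since $g(x/\ell)\to1$ in norm on each fixed ball.

This holds at every point of the circle $|\varepsilon|=\rho$. By eq. (20) it also holds for the mean over the circle, which is the value at zero. The limit is independent of $g$.

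### 3.3 The power-counting inequality

Define

$$
\mathcal E_V=\sum_{j=0}^V\frac{|\log(q/\mu)|^j}{j!}.
$$

In eq. (20) use $w^V\le e^wV!$, together with $\rho^{-V}\le e^{2w}\,V!\,\mathcal E_V$ and $V,L\le w$. Restoring the scales gives our main result. *There is a universal constant $K$ such that every graph of Section 2.1, with unit couplings, obeys*

$$
\boxed{\;|\bar A_G|\le K^w\,(V!)^6\,\mathcal E_V\;\frac{f^4}{v^E}\left(\frac{Mq}{4\pi f^2}\right)^{2L}\left(\frac qM\right)^{2+D}\;} \tag{21}
$$

*for all $q,\mu>0$ and all $\ell\ge V/q$, including $\ell=\infty$.*

Now sum over all connected graphs with given $E$, $L$, $D$ and $V$. These fix $w=N+4V$, where

$$
N\equiv\sum_\alpha(w_\alpha-4)=2L+D+E-2 .
$$

The sum is $1/V!$ times a sum over ordered lists of vertices and over Wick contractions. There are at most $2^{w+2V}$ lists of types $(i,k)$. For each, eq. (13) bounds the sum over couplings by $c^w(N!)^\eta$. The number of contractions is at most

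$$
\frac{(2I+E)!}{2^II!}\le2^{w+I}E!\,I!\le4^w\,E!\,L!\,V! .
$$

So, with another universal constant $K'$,

$$
|\bar A_{E,L,D,V}|\le(K'c)^w\,(N!)^\eta\;E!\,L!\,(V!)^6\,\mathcal E_V\;A_{\rm est}. \tag{22}
$$

Several remarks are in order.

- *Derivatives are cheap:* At fixed $V$ the coefficient of a graph grows at most exponentially, however many loops and derivatives it has.

- *How sharp the bound is:* By eq. (2), the best possible power of $V!$ in eq. (21) lies between 1/2 and 6. We have not determined it. For pure $\phi^4$ theory the bounds of [8] are better than ours. The constant $K$ is large, so the result does not test the factors of $4\pi$ in eq. (1).

- *Counterterms obey the same bound:* The degree-$\omega$ part of a product of plane waves has norm at most $(w\sum|p_e|)^\omega/\omega!\le e^w(\sum|p_e|)^\omega$. By eq. (14) with $\rho=1/(2w)$, the residue of $Z_{\mathcal V}$ is then at most $K^w(V!)^6(\sum|p_e|)^{\omega_{\mathcal V}}$ in momentum space.

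- *What is not covered:* The proof concerns massless Euclidean amplitudes in analytic regularization. It does not treat light masses or on-shell amplitudes. Nor does it bound the finite renormalization which relates this scheme to dimensional regularization.

## 4 Applications

Suppose every vertex has at least two derivatives and dimension at least $4+\Delta$, with $\Delta\ge1$. Fix $E$, choose $\mu=q$, and put $\Lambda=\min(M,4\pi f^2/M)$. Let $\bar A_n$ be the sum of all graphs with $2L+D=n$.

These graphs have $N=n+E-2$, $V\le N/\Delta$, $L\le n/2$ and $w\le5N$. Only polynomially many pairs $(L,V)$ occur, so eq. (22) gives

$$
|\bar A_n|\le\frac{f^4q^2}{v^EM^2}\;C^{n+1}(n!)^s\left(\frac q\Lambda\right)^n,\qquad s=\frac12+\frac6\Delta+\eta, \tag{23}
$$

with $C$ independent of $n$ and $q$. The low-energy expansion is thus a Gevrey series: the generalized Borel transform $\sum_n\bar A_n/(n!)^s$ converges for $q<\Lambda/C$.

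The right side of eq. (23) falls by at least a factor of $e$ per order until

$$
n_*=\left(\frac\Lambda{eCq}\right)^{1/s}.
$$

All orders from $n$ to $n_*$ together therefore contribute at most twice the bound on order $n$. The smallest term is suppressed at least like $\exp[-{\rm const}\,(\Lambda/q)^{1/s}]$. These are statements about the terms of the series, and do not estimate its difference from a nonperturbative completion.

### 4.1 Photons below the electron mass

Here $f=M=v=m_e$ [1], and in Feynman gauge the Euclidean photon propagates as four scalars. Once terms quadratic in the field strength are removed by field redefinitions, every vertex has $k\ge i\ge4$. Hence $\Delta=4$.

For $E\ge2$ we also have $L\le\sum_\alpha(\frac12i_\alpha-1)\le N/4$, which lowers the first term of $s$ from 1/2 to 1/4. For couplings obeying eq. (13), the expansion in $q/m_e$ therefore satisfies eq. (23) with $s=\frac74+\eta$, including all photon loops.

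### 4.2 Pions and gravitons

For the two-derivative chiral lagrangian of massless pions, take $f^2=F_\pi M$, $v=F_\pi$ and $M=4\pi F_\pi$. In the exponential parametrization $\eta=0$ and $\Delta=2$, so $s=7/2$.

For the Einstein action about flat space, take $f=M=v=M_p$. In de Donder gauge the graviton propagator is a constant matrix times the scalar one, which costs a constant per line. The ghosts have scalar propagators, and their statistics change only signs. Then $\eta=0$ and $\Delta=1$, so $s=13/2$.

Analytic regularization does not respect the nonlinear symmetries of these two theories. The bounds apply to their minimally subtracted graphs. They extend to the symmetric amplitudes, with the corresponding value of $\eta$, if the finite symmetry-restoring counterterms obey eq. (13). We have not shown that they do.
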